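\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{On the exact rate of bound entanglement assisted distillation by separable operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vedral's relative entropy bound on distillation with unlimited bound entanglement holds for all separable operations. For these operations we replace it by an equality. With helper states of positive partial transpose (PPT), the optimal yield is exactly Rains' PPT distillable entanglement. The reason is that a separable measurement can run any bipartite channel, almost deterministically, from copies of its Choi state. Every non-PPT helper, in contrast, breaks the squashed entanglement bound, and comes arbitrarily close to the relative entropy of entanglement on suitable PPT states. We also prove new upper bounds for local operations and classical communication. One of them, for one-way communication, holds for every bound entangled helper and can tend to zero while the PPT distillable entanglement diverges.
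\end{abstract}

\noindent PACS number(s): 03.67.Mn, 03.67.Hk\\
{\bf keywords}: bound entanglement, distillation, separable operations

\bigskip

\noindent Bound entangled (BE) states yield no singlets under local operations and classical communication (LOCC) \cite{HHH98}, but they can help in the processing of other states \cite{HHH99}. Vedral \cite{Vedral} asked how many singlets a state $\sigma$ yields when bound entanglement is supplied for free. He bounded the yield by the regularised relative entropy distance from $\sigma$ to the undistillable states, assuming that a product of BE states is BE, and he suggested that the supply is useless. We now know that there are two kinds of BE states: those with positive partial transpose (PPT) and, by a recent theorem of Faisal \cite{Faisal}, some with negative partial transpose (NPT). Every NPT state becomes distillable next to a suitable PPT state \cite{EVWW,VW}. So the assumption and the suggestion both fail, as foreseen in \cite{SST}. Bound entanglement does help, and the problem we consider is by how much.

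\bigskip

\noindent In a distillation procedure Alice and Bob turn $\sigma^{\otimes n}$ into a nearly maximally entangled state. As in \cite{VP,Rains99}, their actions are often modelled by separable operations, the channels with Kraus operators of product form. This class contains LOCC, and the proof in \cite{Vedral} applies to it unchanged. A separable operation that consumes a PPT state is a PPT channel in the sense of Rains \cite{Rains99,Rains01}. The best upper bound known for PPT helpers is therefore the yield $D_\PPT$ of PPT channels. Lami \cite{Lami} recently gave a regularised formula for $D_\PPT$. He also showed that it is at most the squashed entanglement, and that it can lie strictly below the regularised Rains bound. In the other direction, a PPT state was known to implement a PPT channel with a small probability \cite{CDKL,EVWW}. On $n$ copies this probability decays exponentially, so that construction does not give the rate $D_\PPT$.

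Our main result, Theorem 1, is that separable operations and PPT states reach $D_\PPT$ for every $\sigma$. Theorems 2 and 3 treat NPT helpers, to which the bounds of Rains and Lami do not apply. Theorem 4 goes far below $D_\PPT$ for LOCC with limited backward communication. Our upper bounds all apply to LOCC protocols, whereas our protocols use separable operations.

\bigskip

\noindent We first fix the notation. All systems are finite dimensional and logarithms are binary. We write $\psi_K$ for the projector onto $K^{-1/2}\sum_{i=1}^K|ii\rangle$, $V$ for the swap operator, $\Gamma$ for transposition of Bob's systems and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The antisymmetric state is $\alpha_d=(I-V)/(d^2-d)$. The relative entropy is $S(\sigma\|\omega)$, its minimum over separable $\omega$ is $E_R(\sigma)$, and $E_R^\infty(\sigma)=\lim_n E_R(\sigma^{\otimes n})/n$. The Choi state of a channel $\Lambda:AB\to A'B'$ is $J=(\mathrm{id}\otimes\Lambda)(\psi_{d_A}\otimes\psi_{d_B})$, where each party keeps the reference system of its own input. The channel is PPT if $J$ is.

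A {\em helper} $\beta$ is any undistillable state. A rate $R$ is achievable with $\beta$ if, for some numbers $k_n$, the states $\sigma^{\otimes n}\otimes\beta^{\otimes k_n}$ can be mapped to states whose overlap $F$ with $\psi_K$, $K\geq 2^{nR}$, tends to one. The optimal rates for one-way LOCC, two-way LOCC and separable operations are
\[
D^\beta_\to(\sigma)\leq D^\beta(\sigma)\leq D^\beta_\sep(\sigma).
\]
We drop the superscript when there is no helper. Four known facts will be used.

\begin{itemize}
\item[(F1)] An undistillable state obeys $\omega_{AB}\leq I\otimes\omega_B$. In particular $\tr\psi_K\omega\leq 1/K$ \cite{HH99}.
\item[(F2)] If $\Delta$ is a Hermitian bipartite operator with $\|\Delta\|_2\leq\delta$, then $\delta I-\Delta$ is separable, i.e.\ a sum of products of positive operators \cite{GB}.
\item[(F3)] A state with overlap $F$ with $\psi_K$ yields at least $(2F-1)\log K-1$ singlets per copy by twirling and hashing. For $K=2$ the hashing yield tends to $1$ as $F\to1$ \cite{BDSW,DW}.
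\item[(F4)] Averaging over $U\otimes U$ preserves $\tr V\omega$ and gives a state proportional to $I-tV$. This state is separable if $\tr V\omega\geq0$ \cite{Werner}.
\end{itemize}

\bigskip

\noindent {\bf Lemma 1.} Let $0<\epsilon\leq1$ and $N\geq64(d_Ad_B/\epsilon)^4$. There is a separable operation with a success flag such that, for every channel $\Lambda:AB\to A'B'$ with Choi state $J$, its successful branch maps $X\otimes J^{\otimes N}$ to $s\Lambda(X)$ for all $X$. Here $s\geq1-\epsilon$ is a constant.

\noindent {\it Proof:} Put $\kappa=d_Ad_B$, $L=2\kappa^2$ and $\delta=\epsilon/2$, so that $L^2/N\leq\delta^4$. Let $A_iB_i$ be the reference systems of the $i$th copy of $J$, which we call port $i$. The ports are in the maximally mixed state. We construct a separable measurement whose outcome $i$ teleports both $A$ and $B$ into port $i$.

For a unit vector $x\in\mathbb C^d$ put $G_x=d[(d+1)\proj{\bar x}-I]$. For the uniform probability measure we have $\int\proj{\bar x}\otimes\proj{x}\,dx=(I+d\psi_d)/(d^2+d)$, and so
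\[
\int G_x\otimes d\proj{x}\,dx=d^2\psi_d,\qquad \int G_x\,dx=I .
\]
Also $\tr G_x=d$ and $\|G_x\|_2^2=d^2(d^2+d-1)\leq2d^4$. For a pair $z=(x,y)$ of unit vectors, one for each party, let $G_z=G_x\otimes G_y$ act on $AB$, and let $m_z=\kappa\proj{x}\otimes\proj{y}$ act on a port. Then
\begin{equation}
\int m_z\,dz=I,\qquad\int G_z\,dz=I,\qquad\int G_z\otimes m_z\,dz=\kappa^2\,\psi_{AA_i}\otimes\psi_{BB_i}, \label{frame}
\end{equation}
and $\|G_z-I\|_2^2=\|G_z\|_2^2-\kappa\leq\|G_z\|_2^2\leq L^2$.

For ${\bf z}=(z_1,\dots,z_N)$ write $m_{\bf z}=m_{z_1}\otimes\dots\otimes m_{z_N}$, and define
\[
H=\frac1N\sum_j(G_{z_j}-I),\qquad H_i=\frac1N\sum_{j\neq i}(G_{z_j}-I),\qquad g(Y)=\max\Big\{0,\,1-\frac{\|Y\|_2}{\delta}\Big\}.
\]
The elements of our measurement are
\[
E_i=\frac1{N(1+\delta)}\int g(H_i)\,G_{z_i}\otimes m_{\bf z}\,d{\bf z}\quad(1\leq i\leq N),\qquad E_0=I-\sum_{i=1}^NE_i .
\]
Since $H_i$ does not depend on $z_i$, we can integrate over $z_i$ by (\ref{frame}):
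\begin{equation}
E_i=\frac{\kappa^2}{N(1+\delta)}\,\psi_{AA_i}\otimes\psi_{BB_i}\otimes T_i,\qquad T_i=\int g(H_i)\bigotimes_{j\neq i}m_{z_j}\,dz_j. \label{Ei}
\end{equation}
The two projectors are local and $T_i$ is separable. So $E_i$ is separable between Alice and Bob.

To treat $E_0$, write $N^{-1}\sum_ig(H_i)G_{z_i}=g(H)I+\Delta$, where
\[
\Delta=g(H)H+\frac1N\sum_i\big(g(H_i)-g(H)\big)G_{z_i}.
\]
We have $g(H)\|H\|_2\leq\delta/4$ and $|g(H_i)-g(H)|\leq L/(N\delta)$. Hence, for every ${\bf z}$,
\[
\|\Delta\|_2\leq\frac\delta4+\frac{L^2}{N\delta}\leq\frac\delta4+\delta^3\leq\delta .
\]
Now
\[
E_0=\frac1{1+\delta}\int\big[(1-g(H))I+(\delta I-\Delta)\big]\otimes m_{\bf z}\,d{\bf z},
\]
and the bracket is separable by (F2). So $E_0$ is separable, and in particular positive.

On outcome $i\geq1$ the parties keep the output systems of the $i$th copy of $J$ and discard the rest. On outcome $0$ they declare failure and prepare a product state. This operation has product Kraus operators, because every $E_i$ is separable. Projecting $X\otimes J$ onto $\psi_{AA_i}\otimes\psi_{BB_i}$ leaves $\Lambda(X)/\kappa^2$. By (\ref{Ei}), the successful outcomes together give $s\Lambda(X)$ with
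\[
s=\frac1{1+\delta}\int g(H_1)\,d{\bf z}.
\]
The terms of $H_1$ are independent and have mean zero, so $\int\|H_1\|_2^2\,d{\bf z}\leq L^2/N\leq\delta^4$. Thus the mean of $\|H_1\|_2$ is at most $\delta^2$, and $s\geq(1-\delta)/(1+\delta)\geq1-\epsilon$. $\Box$

\bigskip

\noindent The use of many ports comes from the port-based teleportation of Ishizaka and Hiroshima \cite{IH}, where one party holds the whole input. If Alice and Bob each ran that scheme, their inputs would almost always land in different ports. The point of the lemma is that a separable measurement can make the ports agree. This raises the success probability $1/\kappa^2$ of \cite{CDKL} to nearly one.

We need no assumption on products of different BE states. Instead, let ${\cal C}_\beta$ be the set of finite sums of operators $(X\otimes Y)\beta^{\otimes k}(X\otimes Y)^\dagger$, with $k\geq0$ and arbitrary local linear maps $X,Y$. This cone contains the separable operators, and it is closed under tensor products and separable operations. Every state in it can be made from copies of $\beta$ by LOCC with a positive heralded probability: choose a term at random and apply the two filters, all scaled by a common factor. By repetition, the failure probability can be made as small as we like. In particular, all states in ${\cal C}_\beta$ are undistillable. We call $\Lambda$ a {\em $\beta$-channel} if its Choi state lies in ${\cal C}_\beta$.

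\bigskip

\noindent {\bf Theorem 1.} For every state $\sigma$ and helper $\beta$, the rate $D^\beta_\sep(\sigma)$ equals the optimal rate of distillation of $\sigma$ by $\beta$-channels. Moreover,
\begin{equation}
\sup_{\beta\ \PPT}D_\sep(\sigma\otimes\beta)=\sup_{\beta\ \PPT}D^\beta_\sep(\sigma)=D_\PPT(\sigma). \label{main}
\end{equation}

\noindent {\it Proof:} If $\Lambda$ is separable, then $X\mapsto\Lambda(X\otimes\beta^{\otimes k})$ is a $\beta$-channel. Conversely, let the $\beta$-channels $\Lambda_n$ achieve a rate $R$. The parties prepare enough copies of the Choi state of $\Lambda_n$, with failure probability at most $1/n$, and apply Lemma 1 with $\epsilon=1/n$. The overlap with the target falls by at most $2/n$, so $R$ is achieved. This proves the first claim.

If $\beta$ is PPT, then so is every element of ${\cal C}_\beta$. Hence
\[
D_\sep(\sigma\otimes\beta)\leq D^\beta_\sep(\sigma)\leq D_\PPT(\sigma).
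\]
Now let $0<R<D_\PPT(\sigma)$ and $0<\epsilon<1/4$. For all large $n$ there is a PPT channel that maps $\sigma^{\otimes n}$ to a state of overlap at least $1-\epsilon$ with $\psi_K$, where $K\geq2^{nR}$. Let $J$ be its Choi state, and take the PPT helper $\beta=J^{\otimes N}$ with $N$ as in Lemma 1. A separable operation then maps $(\sigma\otimes\beta)^{\otimes n}$ to a state of overlap at least $1-2\epsilon$. Applying (F3) to many such blocks gives
\[
D_\sep(\sigma\otimes\beta)\geq(1-4\epsilon)R-1/n .
\]
Since $R$, $\epsilon$ and the large number $n$ are arbitrary, (\ref{main}) follows. $\Box$

\bigskip

\noindent {\bf Corollary 1.} (i) If a function $f$ bounds $D_\sep$ from above, and $f(\sigma\otimes\beta)\leq f(\sigma)$ for all $\sigma$ and all PPT $\beta$, then $f\geq D_\PPT$. (ii) For $\sigma=\alpha_d$ the rate (\ref{main}) is $\log(1+2/d)$. (iii) For an entangled Bell-diagonal state of two qubits, the rate (\ref{main}) equals $E_R(\sigma)$ if and only if the rank is at most three.

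\noindent {\it Proof:} Part (i) is immediate from (\ref{main}). Part (ii) uses Rains' value $D_\PPT(\alpha_d)=\log(1+2/d)$ \cite{Rains01}. For the states in (iii) the Rains bound equals $E_R$, and Barber and Pirandola \cite{BP} proved that $D_\PPT$ attains it exactly when the rank is at most three. $\Box$

\bigskip

\noindent Vedral asked whether another distance measure could improve his bound. Part (i) gives the exact limit of all such improvements that remain valid for separable operations. Note also that Lemma 1 simulates the whole channel, including its action on inputs entangled with a reference. So every state conversion that PPT channels perform with vanishing error, dilution included, can be done at the same rate by separable operations with free PPT states.

We turn to helpers that may be NPT. The first bound below is the argument of \cite{Vedral}, with ${\cal C}_\beta$ in place of the set of all undistillable states. The second was known for PPT helpers. Its proof pairs a protocol with its complex conjugate, a device familiar from counterexamples to multiplicativity \cite{HW}. Its hypothesis holds for all PPT helpers and all real helpers, including Faisal's Werner states.

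\bigskip

\noindent {\bf Theorem 2.} For every helper $\beta$, every $l\geq1$ and every state $\omega\in{\cal C}_\beta$ on $l$ copies of $AB$, we have $D^\beta_\sep(\sigma)\leq S(\sigma^{\otimes l}\|\omega)/l$. In particular, $D^\beta_\sep(\sigma)\leq E_R^\infty(\sigma)$. If $\beta\otimes\bar\beta$ is undistillable, then also
\[
D^\beta_\sep(\sigma)\leq\tfrac12I(A:B)_\sigma=\tfrac12\big[S(\sigma_A)+S(\sigma_B)-S(\sigma)\big].
\]

\noindent {\it Proof:} Given a protocol $\Lambda$, define $0\leq M\leq I$ by $\tr MX=\tr\psi_K\Lambda(X\otimes\beta^{\otimes k})$. Then $F=\tr M\sigma^{\otimes n}$. By adding fewer than $l$ unused copies we may assume that $n=lr$. Since $\Lambda(\omega^{\otimes r}\otimes\beta^{\otimes k})\in{\cal C}_\beta$, (F1) gives $\tr M\omega^{\otimes r}\leq1/K$. The measurement $\{M,I-M\}$ cannot increase relative entropy, so
\[
rS(\sigma^{\otimes l}\|\omega)\geq F\log K-1 .
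\]
This proves the first bound.

For the second, let $P_A$, $P_B$ and $Q$ be the $\delta$-typical projectors of $\sigma_A^{\otimes n}$, $\sigma_B^{\otimes n}$ and $\sigma^{\otimes n}$. Put $P=P_A\otimes P_B$ and $\sigma'=Q\sigma^{\otimes n}$. Then
\[
\tr P\leq2^{n(S(\sigma_A)+S(\sigma_B)+2\delta)},\qquad\|\sigma'\|_2^2\leq2^{-n(S(\sigma)-\delta)},\qquad\|P\sigma'P-\sigma^{\otimes n}\|_1\to0 .
\]
Let Alice locally prepare the state proportional to $(P_A\otimes I)\sum_i|ii\rangle$, and let Bob do the same with $P_B$. They run $\Lambda$ with helper $\beta$ on the first halves, and its complex conjugate with helper $\bar\beta$ on the second halves. The output is undistillable. Its overlap with $\psi_K\otimes\psi_K$ is the expectation of $M\otimes\bar M$ in the input, which is $\|PMP\|_2^2/\tr P$. By (F1) this is at most $K^{-2}$. The Cauchy--Schwarz inequality now gives
\[
F-o(1)\leq\tr PMP\sigma'\leq K^{-1}\,2^{n(I(A:B)+3\delta)/2},
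\]
and $\delta>0$ is arbitrary. $\Box$

\bigskip

\noindent For PPT helpers, $E_R$ can be replaced by the Rains bound, and half the mutual information by the squashed entanglement $E_{sq}$ \cite{Lami}. We now show that both replacements fail badly for every NPT helper.

An NPT state has a local filtering $\beta'$ with $\tr V\beta'=-p<0$ \cite{HH99}. Indeed, embed it in a space with equal local dimensions, and write a vector on which $\beta^\Gamma$ is negative as $(X\otimes I)\sum_i|ii\rangle$. Since $V^\Gamma=\sum_{ij}|ii\rangle\langle jj|$, the filter $X^\dagger$ does the job. For example, Faisal's undistillable $8\times8$ Werner state has $p=496/9313$ \cite[Theorem 1]{Faisal}.

\bigskip

\noindent {\bf Theorem 3.} Let $\beta$ be any NPT helper, with $p>0$ as above.

(a) For every $d\geq2$, $D^\beta_\sep(\alpha_d)\geq p/(1+2p)$.

(b) For every $\epsilon>0$ there is a PPT state $\sigma$ with $1-\epsilon\leq D^\beta_\sep(\sigma)\leq E_R(\sigma)\leq1$.

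\noindent {\it Proof:} Embed $\beta'$ in $\mathbb C^d\otimes\mathbb C^d$ and twirl it, as in \cite{Faisal}. The result is proportional to $I-t_0V$ with $t_0=(1+dp)/(d+p)\geq p$. We may add multiples of $I$, and project locally to reach smaller $d$. Hence
\begin{equation}
I-tV\in{\cal C}_\beta\qquad\mbox{for all $d$ and all }0\leq t\leq p. \label{cone}
\end{equation}

(a) Put $q=p/(1+2p)$, and let $W:\mathbb C^2\to\mathbb C^d$ be a uniformly random isometry. The separable completely positive map
\[
{\cal F}(X)=q\binom d2\int(W\otimes W)^\dagger X(W\otimes W)\,dW
\]
sends $\alpha_d$ to $q$ times the singlet. The range of $W\otimes W$ has one antisymmetric and three symmetric dimensions. So, with $\eta=3(d-1)/(d+1)\in[1,3)$,
\[
{\cal F}^\dagger(I)=q\,\frac{I-V}2+q\eta\,\frac{I+V}2 .
\]
Thus $I-{\cal F}^\dagger(I)=uI-vV$ with $u\geq1-2q$ and $0\leq v\leq q$. As $q/(1-2q)=p$, this operator lies in ${\cal C}_\beta$ by (\ref{cone}), and it equals its own transpose. Complete ${\cal F}$ by a flagged failure branch that has this measurement operator and outputs a product state. The result is a $\beta$-channel which turns $\alpha_d$ into a heralded singlet with probability $q$. Apply it to every copy and use Theorem 1.

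(b) We use the PPT approximate private bits of \cite{HHHO}. Let $d=2k$, and put
\[
\tau_0=\frac{I-V/d}{d^2-1},\qquad\tau_1=\frac{I+V}{d^2+d},\qquad\rho_j=\tau_j^{\otimes k},\qquad\rho_\pm=\frac{\rho_0\pm\rho_1}2 .
\]
Both $\rho_0$ and $\rho_1$ are separable by (F4). Define $\sigma$, on two qubits and $m$ blocks of $k$ pairs, by
\begin{align*}
2(1+2^{-m})\,\sigma={}&(\proj{00}+\proj{11})\otimes\rho_+^{\otimes m}+(|00\rangle\langle11|+|11\rangle\langle00|)\otimes\rho_-^{\otimes m}\\
&+(\proj{01}+\proj{10})\otimes(\rho_1/2)^{\otimes m}.
\end{align*}
The first line has weight $1/(1+2^{-m})$ in $\sigma$. It describes uniformly random bits $x_1,\dots,x_m$, with block $i$ in the state $\rho_{x_i}$ and the qubits in the Bell state $(|00\rangle+(-1)^{\sum_ix_i}|11\rangle)/\sqrt2$. In particular $\sigma$ is a state.

From $V^\Gamma=d\psi_d$ we get $0\leq(1-1/d)\tau_0^\Gamma\leq\tau_1^\Gamma$. Since $(1-1/d)^k\geq1/2$, this gives $0\leq\rho_0^\Gamma\leq2\rho_1^\Gamma$, that is, $\pm\rho_-^\Gamma\leq\rho_1^\Gamma/2$. Two-sided inequalities of this form pass to tensor powers, so $\sigma^\Gamma\geq0$. Deleting the term with $\rho_-$ leaves a separable state $\sigma_0$. The operator $2\sigma_0-\sigma$ is $\sigma$ after a phase flip on one qubit, so $\sigma\leq2\sigma_0$. Hence $E_R(\sigma)\leq1$, and Theorem 2 gives the upper bound.

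By (\ref{cone}) and (F4), the measurement $\{(I\pm pV)/2\}$ is a $\beta$-channel. By Lemma 1 the parties can perform it on every pair with arbitrarily small error. Its outcome $\pm1$ has mean $0$ on $\tau_0$ and mean $p$ on $\tau_1$. Comparing the average over block $i$ with $p/2$ identifies $x_i$, with error probability at most $e^{-kp^2/8}$ \cite{Hoeffding}. After Alice corrects the sign, the qubits have overlap at least $1-2^{-m}-me^{-kp^2/8}$ with $\psi_2$, up to the simulation error. Take $m$ and then $k$ large, and apply (F3). $\Box$

\bigskip

\noindent For even $d$ one has $E_{sq}(\alpha_d)\leq\log(1+2/d)$ \cite{CSW}. Faisal's state gives a rate above $0.048$ for every $d$. So this one helper beats the squashed entanglement, and all PPT helpers, by an unbounded factor. In (b), the distance from $\sigma$ to the undistillable states is zero, and yet almost all of $E_R(\sigma)$ is distilled.

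Can restrictions on communication push the yield below $D_\PPT$? We show that they can, although PPT states are known to help even in one-way protocols \cite{SY}. Let $\sigma$ be a $d\times d$ state with maximally mixed marginals. The singular value decomposition gives
\[
\sigma=\frac1{d^2}\sum_{j=0}^{d^2-1}\lambda_j\,X_j\otimes Y_j,
\]
where $X_0=Y_0=I$, $\lambda_0=1$, and the $X_j,Y_j$ are Hermitian with $\tr X_iX_j=\tr Y_iY_j=d\,\delta_{ij}$. The number $\lambda=\max_{j\geq1}|\lambda_j|$ is the maximal correlation of $\sigma$ \cite{Beigi}.

\bigskip

\noindent {\bf Theorem 4.} For such a state and any helper $\beta$, an LOCC protocol on $\sigma^{\otimes n}\otimes\beta^{\otimes k}$ in which Bob sends $b$ bits in total obeys
\[
F^2\leq4^b\,(1+d\lambda^2)^n/K .
\]
In particular $D^\beta_\to(\sigma)\leq\log(1+d\lambda^2)$. The same bound on the rate holds for any number of rounds if $b=o(n)$.

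\noindent {\it Proof:} First let $b=0$. Alice's action and the helper define a channel ${\cal N}:A^n\to A'B'$. Here $A'$ is her output, and $B'$ consists of her message and Bob's share of the helper. Let $\omega$ be the marginal of ${\cal N}(I/d^n)$ on $B'$, and restrict $B'$ to its support. For a state $\nu$ on some of Bob's systems put $\|Z\|_\nu=\|\nu^{-1/4}Z\nu^{-1/4}\|_2$, with identities on the other systems understood. For a string ${\bf j}=(j_1,\dots,j_n)$ let $X_{\bf j}$, $Y_{\bf j}$ and $\lambda_{\bf j}$ be the corresponding products, and put
\[
w_{\bf j}=\|{\cal N}(X_{\bf j}/d^n)\|_\omega^2 .
\]

Fix a set $T$ of sites, and write ${\bf j}\subset T$ if $j_i=0$ outside $T$. Suppose that Alice feeds halves of her own maximally entangled states into the sites in $T$, and maximally mixed states into the others. The resulting state is
\[
\rho_T=\sum_{{\bf j}\subset T}d^{-|T|}\Big(\bigotimes_{i\in T}\bar X_{j_i}\Big)\otimes{\cal N}(X_{\bf j}/d^n).
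\]
It lies in ${\cal C}_\beta$ and Bob's marginal is $\omega$, so $\rho_T\leq I\otimes\omega$ by (F1). Therefore
\[
d^{-|T|}\sum_{{\bf j}\subset T}w_{\bf j}=\|\rho_T\|_\omega^2=\tr\rho_T\,\omega^{-1/2}\rho_T\,\omega^{-1/2}\leq1 .
\]
In the actual protocol, the state before Bob acts is $\rho=\sum_{\bf j}\lambda_{\bf j}\,{\cal N}(X_{\bf j}/d^n)\otimes Y_{\bf j}/d^n$. Put $\nu=\omega\otimes I/d^n$, and group the strings by their set of nonzero positions:
\[
\|\rho\|_\nu^2=\sum_{\bf j}\lambda_{\bf j}^2w_{\bf j}\leq\sum_T(d\lambda^2)^{|T|}=(1+d\lambda^2)^n .
\]
If ${\cal D}$ is Bob's channel, then $F=\tr Z\rho$ with $Z=(\mathrm{id}\otimes{\cal D}^\dagger)(\psi_K)$. Here $0\leq Z\leq I$ and $\tr_{A'}Z=I/K$. Two uses of the Cauchy--Schwarz inequality give
\[
F^2\leq\|\rho\|_\nu^2\,\tr Z\nu^{1/2}Z\nu^{1/2}\leq\|\rho\|_\nu^2\,\tr Z^2\nu\leq\|\rho\|_\nu^2/K .
\]

For $b>0$, let Alice guess Bob's bits uniformly at random, run her whole part, and send him the guess and all her messages. Bob then runs his part. The branches in which the guess is right reproduce the original protocol with weight $2^{-b}$. So this one-way protocol has overlap at least $2^{-b}F$. $\Box$

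\bigskip

\noindent For $\alpha_d$ we have $\lambda=1/(d-1)$, so the bound is below $D_\PPT(\alpha_d)$ for every $d\geq4$. The gap can be much larger.

\bigskip

\noindent {\bf Corollary 2.} For every $m\geq4$ there is a state $\sigma$ of $m$ pairs of qubits such that
\[
\sup_{{\rm all\ helpers}\ \beta}D^\beta_\to(\sigma)\leq\log\Big(1+\frac4m\Big),\qquad\sup_{\beta\ \PPT}D^\beta_\sep(\sigma)\geq\frac m2-\log(3m^{3/2}).
\]

\noindent {\it Proof:} Let $d=2^m$, and let $\phi_e$ run over the $d^2$ products of Bell projectors. With the Pauli operators $X_j$ we have
\[
\phi_e=d^{-2}\sum_jc(e,j)\,X_j\otimes\bar X_j,\qquad\phi_e^\Gamma=d^{-1}\sum_{e'}s(e,e')\,\phi_{e'},
\]
where all the coefficients $c$ and $s$ are $\pm1$. Averaged over $e$, $c(e,j)$ is $0$ for $j\neq0$, and $s(e,e')$ is $1/d$.

Choose $r=dm^2$ distinct labels $e$ at random. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the sum of any one coefficient over these labels differs from its mean by more than $2\sqrt{rm}$ with probability at most $2e^{-2m}$. There are at most $2d^2$ sums, and $4d^2e^{-2m}<1$. So for some choice no sum deviates that much.

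Let $P$ be the sum of the chosen $\phi_e$, and let $\sigma=P/r$. Then $\lambda\leq2\sqrt{m/r}$, so $d\lambda^2\leq4/m$ and Theorem 4 gives the first claim. Also
\[
\|P^\Gamma\|_\infty\leq(r/d+2\sqrt{rm})/d\leq3m^{3/2}/\sqrt d .
\]
Rains \cite{Rains01} showed that a PPT channel reaches the overlap $\tr M\sigma^{\otimes n}$ with $\psi_K$ whenever $0\leq M\leq I$ and $\|M^\Gamma\|_\infty\leq1/K$. Taking $M=P^{\otimes n}$ gives $D_\PPT(\sigma)\geq-\log\|P^\Gamma\|_\infty$. Theorem 1 gives the second claim. $\Box$

\bigskip

\noindent For separable operations, then, free PPT bound entanglement is worth exactly as much as free PPT channels. Any NPT helper is worth far more on suitable states, and with one-way communication every helper can be worth far less. We have not determined the yield for unrestricted two-way LOCC. For it we have the bounds of Theorem 2 and, for PPT helpers, the bound $D_\PPT$. The measurement of Lemma 1 cannot in general be replaced by an LOCC one. Applied to separable Choi states, it would let LOCC approximate every separable measurement, contrary to \cite{Domino}. By (\ref{main}), either LOCC with PPT helpers reaches $D_\PPT$ by another route, or separable operations distil strictly more than LOCC from some state $\sigma\otimes\beta$. We do not know which of these holds.

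\end{document}
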